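\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathbb T}
\newcommand{\qv}{{\bf q}}
\newcommand{\xv}{{\bf x}}

\begin{document}
\title{Drift-limited flatness, runaway and metastability in active fluid membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a permeable, inversion-asymmetric active fluid membrane is statistically flat whenever its normal drift speed is below $v_c$, the least ratio of damping rate to wavenumber. The result holds at every temperature, uniformly in system size, with bending rigidity and arbitrary anisotropy. The height differs from the solution of the linear equation by a field of bounded variance. The logarithmic roughness therefore has its bare amplitude, and inversion symmetry is restored at a power-law rate. Linear stability alone is not enough. Near the pattern-forming threshold, a drift of $6v_c$ makes hexagonal undulations of a periodic patch grow exponentially although every mode is damped, and no steady state exists. For any drift, the flat state survives at weak noise up to stretched-exponentially large sizes and times.
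\end{abstract}
\maketitle

The shape fluctuations of a passive membrane follow from its free energy~\cite{seifert}. A membrane driven by pumps or by the cytoskeleton has no such description, and its order must be deduced from its dynamics~\cite{prost,rtp}. Mukherjee and Basu~\cite{mb} showed that active stresses give a symmetric membrane a damping linear in the wavenumber. Jana, Haldar and Basu~\cite{jhb} extended this to asymmetric permeable membranes, whose drift generates a Kardar-Parisi-Zhang (KPZ) nonlinearity~\cite{kpz}. They concluded that the stable membrane is flat, with roughness exponent $\chi=0$ and dynamic exponent $\tilde z=1$, because the nonlinearity is irrelevant by power counting. Nonlocal growth equations have also been studied by self-consistent and one-loop methods~\cite{katzav,nicoli}.

Power counting tests only the neighborhood of the Gaussian fixed point. It does not say which membranes reach that point, or whether they have a steady state at all. Proofs of Gaussian limits for the local KPZ equation in $d\ge3$, such as Refs.~\cite{mu,ghl}, use weak noise and the Cole-Hopf transformation. The membrane equation has no such transformation, and its bending term also destroys the maximum principle.

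In this Letter, we give a nonperturbative criterion for flatness and show that some such criterion is needed. (i) If the drift speed $|v_0|$ is below an explicit speed $v_c$, there is a unique steady state at every temperature. Its squared width equals that of the linear theory up to a bounded term. (ii) There are linearly stable membranes that have no steady state at $|v_0|=6v_c$. As a general criterion, $|v_0|<v_c$ is thus sharp within a factor of six. (iii) For any $v_0$, and for the quadratic equation of Ref.~\cite{jhb}, the flat state is at least metastable at weak noise. Complete proofs are in the Supplemental Material (SM).

We use the model of Ref.~\cite{jhb} on a periodic patch $\T$ of fixed shape and area $L^2$. The height $h=\sum_\qv h_\qv e^{i\qv\cdot\xv}$ obeys
\begin{equation}
\partial_t h=-\A h+F(\nabla h)+g. \label{model}
\end{equation}
The operator $\A$ multiplies $h_\qv$ by the damping rate
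\begin{equation}
a(\qv)=\frac{\sigma_1q_x^2+\sigma_2q_y^2}{q}+\nu_1q_x^2+\nu_2q_y^2+\kappa q^3+\mu q^4,
\end{equation}
with $q=|\qv|$ and $a(0)=0$. In the notation of Ref.~\cite{jhb}, $\sigma_i=-\zeta_i/4\eta'$ are the active hydrodynamic tensions, $\kappa=K/4\eta'>0$ and $\mu=\mu_pK\ge0$. The $\nu_i$ may have either sign. The noise is Gaussian, with
\begin{equation}
\langle g_\qv(t)g^*_{\qv'}(t')\rangle=2D(q)L^{-2}\delta_{\qv\qv'}\delta(t-t').
\end{equation}
Here $D(q)=D_0/q+D_1$ for $0<q\le\Lambda$, and $D=0$ otherwise. The term $D_0=D_h/4\eta'>0$ is thermal, $D_1\ge0$ allows for short-range active noise, and $\Lambda$ is a microscopic cutoff.

Drift along the local normal gives the first of the two laws
\begin{equation}
F(p)=v_0\sqrt{1+|p|^2},\qquad F(p)=\tfrac12\lambda|p|^2. \label{laws}
\end{equation}
The second, with $\lambda=v_0$, is its small-slope expansion in the comoving frame, and is the one analyzed in Ref.~\cite{jhb}. As there, the curvature terms are kept to linear order.

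The speed to be compared with $v_0$ is
\begin{equation}
v_c=\inf_{\qv\ne0}\frac{a(\qv)}{q}.
\end{equation}
We call the membrane linearly stable if $v_c>0$. When $\nu_1,\nu_2\ge0$, we have $v_c=\min_i\sigma_i$. When $\mu=0$, we have $v_c=\min_i[\sigma_i-\min(\nu_i,0)^2/4\kappa]$.

Let $\bar h$ be the spatial mean of $h$, and let $\W^2=\overline{(h-\bar h)^2}$. Let $\phi$ be the stationary zero-mean solution of Eq.~\eqref{model} with $F=0$ and the \emph{same} noise. The smallest nonzero wavenumber of the patch is $q_{\min}\propto1/L$.

\begin{theorem}[Flatness]
Let $F$ be even and $C^2$, with bounded second derivatives, and suppose that $v\equiv\sup|\nabla F|<v_c$. Then, for all $D_0$, $D_1$, $\Lambda$ and $L$:

(a) The shape $h-\bar h$ has a unique steady state. Two shapes driven by the same noise approach each other exponentially, at a rate of at least $(v_c-v)q_{\min}$.

(b) There are constants $C,\delta>0$, independent of $L$, such that in the steady state $w=h-\bar h-\phi$ satisfies, for all $Q>0$,
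\begin{equation}
\sum_{0<q\le Q}\langle|w_\qv|^2\rangle\le C\min(1,Q^\delta). \label{main}
\end{equation}
\end{theorem}

For the square-root law the hypothesis is simply $|v_0|<v_c$. Neither the noise nor the slopes need be small, and $F$ need not be convex or isotropic.

Equation~\eqref{main} fixes the large-scale correlations. Uniformly in $t$ and $L$, for $Q\le\Lambda$,
\begin{equation}
\sum_{0<q\le Q}\Big|\langle h_\qv(t)h_\qv^*(0)\rangle-\frac{D(q)e^{-a(\qv)|t|}}{L^2a(\qv)}\Big|\le CQ^{\delta/2}. \label{corr}
\end{equation}
Thus $\tilde z=1$, and neither the tensions nor the thermal noise are renormalized. Moreover,
\begin{align}
\langle\W^2\rangle&=\frac{D_h}{2\pi\sqrt{\zeta_1\zeta_2}}\ln(\Lambda L)+O(1),\label{width}\\
\langle[h({\bf r})-h(0)]^2\rangle&=\frac{D_h}{\pi\sqrt{\zeta_1\zeta_2}}\ln(\Lambda r)+O(1), \label{diff}
\end{align}
where $r\ge1/\Lambda$ is the distance on the patch. The slope obeys
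\begin{equation}
\langle|\nabla h|^2\rangle\le(1-v/v_c)^{-2}\langle|\nabla\phi|^2\rangle, \label{slope}
\end{equation}
which is bounded in $L$, so orientational order is long-ranged. Finally, the shape smoothed over a length $r$ differs from the smoothed $\phi$ by $O(r^{-\delta/2})$ in root mean square. Since $\phi$ is Gaussian and symmetric under $\phi\to-\phi$, this bounds the rate at which inversion symmetry emerges.

The proof switches on the noise one octave of wavelengths at a time. The octave at scale $r$ tilts the membrane by about $1/r$ for a time of order $r$. A priori, the nonlinearity could turn this tilt into a height change of order one, as large as the linear contribution. However, $F$ is even, so the mean growth velocity has no linear response to a tilt. The fluctuating part of the response averages out over shorter scales. Together these facts gain a power of $r$, and the sum over octaves converges.

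The tools come from elliptic theory and homogenization. We use a contraction of Cordes type~\cite{cordes}, Meyers' gain of integrability~\cite{meyers}, and a variance inequality, as in work on equilibrium gradient surfaces and random media~\cite{ns,cs,go}. That the Gaussian limit is driven by the original long-range noise has a precedent in Ref.~\cite{ghl}.

We next ask whether the condition on $v_0$ can be dropped. Take an isotropic membrane with $\mu=0$ and $\nu<0$, and write
\begin{equation}
a(\qv)=q\,[v_c+\kappa(q-q_*)^2],\qquad q_*=|\nu|/2\kappa. \label{iso}
\end{equation}
Every mode is damped as long as $v_c>0$, that is, $\nu^2<4\kappa\sigma$. (The value $\nu^2=3\kappa\sigma$ quoted in Ref.~\cite{jhb} marks the appearance of a minimum of $a$, which is then still positive.) Call a patch \emph{hexagonal} if its wavevectors of length $q_*$ are exactly the six vertices of a regular hexagon. Such patches can be arbitrarily large: a triangular reciprocal lattice of spacing $2^{-n}q_*$ is an example.

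\begin{theorem}[Runaway]
Fix $\kappa$, $q_*\le\Lambda$ and a hexagonal patch. Take the damping \eqref{iso} and the square-root law. There is $\epsilon_0>0$ such that, if
\begin{equation}
0<6v_c\le|v_0|\le\epsilon_0\kappa q_*^2,
\end{equation}
then from every initial shape, with positive probability,
\begin{equation}
\liminf_{t\to\infty}t^{-1}\ln\W(t)\ge q_*|v_0|/300. \label{growth}
\end{equation}
Hence there is no steady state at any $D_0>0$. Without noise, \eqref{growth} holds for a nonempty open set of initial shapes.
\end{theorem}

The mechanism is the familiar resonance of three wavevectors at $120^\circ$~\cite{ch}. At large slopes the drift is homogeneous of degree one in $h$, so it competes with the damping at all amplitudes. We show that it feeds a hexagonal undulation at a rate of at least $\frac6{35}q_*|v_0|$, and that this shape is stable while it grows. Power counting cannot distinguish these membranes from those of Theorem~1. In this regime the drift destabilizes the membrane, in contrast to the stabilizing role assigned to it in Ref.~\cite{jhb}.

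At weak noise, any departure from the flat state is slow. We now set $\Lambda=1$.

\begin{theorem}[Metastability]
Let $v_c>0$, and let $F$ be either law in \eqref{laws}, with any $\lambda=v_0\ne0$. There is a law $\tilde F$ satisfying the hypotheses of Theorem~1 with the following property. For $L\ge2$, the solutions for $F$ and $\tilde F$ started from $h=0$ coincide up to time $t$, except with probability at most
\begin{equation}
C(1+t)L^2\exp[-c/(u\ln^2L)].\label{life}
\end{equation}
Here $u=\lambda^2(D_0+D_1)$, and $c,C>0$ depend only on $a$ and the shape of the patch.
\end{theorem}

The solution for $\tilde F$ relaxes in a time of order $L\ln L$. For small $u$, the quadratic equation therefore follows the flat state of Theorem~1 with high probability, for sizes up to $\exp(c'u^{-1/3})$ and times up to $\exp[c/(2u\ln^2L)]$.

Several questions remain open. The estimates in Ref.~\cite{jhb}, $\sigma\sim100\,$nm/min and $v_0\sim1\,\mu$m/s, give $v_0\gg v_c$, outside the range of Theorem~1. For $\nu_i\ge0$ and such drifts, and for the purely quadratic law, we have not decided flatness as $L\to\infty$ at fixed noise. Our exponent $\delta$ is not optimal. In Theorem~2, $\epsilon_0$ depends on the patch, and terms omitted from Eq.~\eqref{model} may eventually arrest the growth in a real membrane. We have not addressed the intermediate-scale exponents or the linearly unstable regime.

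In summary, an asymmetric active membrane is flat at every temperature, with the bare logarithmic amplitude, when it drifts more slowly than $v_c$. A drift six times larger can destroy the steady state of a linearly stable membrane. The ratio $v_0/v_c$, which does not enter the power counting, is therefore a control parameter worth varying in reconstituted active membranes.

\begin{thebibliography}{99}
\bibitem{seifert} U. Seifert, Adv. Phys. {\bf 46}, 13 (1997).
\bibitem{prost} J. Prost and R. Bruinsma, Europhys. Lett. {\bf 33}, 321 (1996).
\bibitem{rtp} S. Ramaswamy, J. Toner, and J. Prost, Phys. Rev. Lett. {\bf 84}, 3494 (2000).
\bibitem{mb} S. Mukherjee and A. Basu, Phys. Rev. E {\bf 112}, L013402 (2025).
\bibitem{jhb} D. Jana, A. Haldar, and A. Basu, arXiv:2609.17716.
\bibitem{kpz} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. {\bf 56}, 889 (1986).
\bibitem{katzav} E. Katzav, Phys. Rev. E {\bf 68}, 031607 (2003).
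\bibitem{nicoli} M. Nicoli, R. Cuerno, and M. Castro, arXiv:1110.0431.
\bibitem{mu} J. Magnen and J. Unterberger, J. Stat. Phys. {\bf 171}, 543 (2018).
\bibitem{ghl} L. Gerolla, M. Hairer, and X.-M. Li, arXiv:2407.13215.
\bibitem{cordes} H. O. Cordes, Math. Ann. {\bf 131}, 278 (1956).
\bibitem{meyers} N. G. Meyers, Ann. Scuola Norm. Sup. Pisa {\bf 17}, 189 (1963).
\bibitem{ns} A. Naddaf and T. Spencer, Commun. Math. Phys. {\bf 183}, 55 (1997).
\bibitem{cs} J. G. Conlon and T. Spencer, arXiv:1105.2814.
\bibitem{go} A. Gloria and F. Otto, Ann. Probab. {\bf 39}, 779 (2011).
\bibitem{ch} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).
\bibitem{graf} L. Grafakos, \emph{Classical Fourier Analysis} (Springer, 2014).
\bibitem{cw} R. R. Coifman and G. Weiss, \emph{Transference Methods in Analysis} (AMS, 1977).
\bibitem{bog} V. I. Bogachev, \emph{Gaussian Measures} (AMS, 1998).
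\bibitem{koo} T. H. Koornwinder, Indag. Math. {\bf 36}, 357 (1974).
\bibitem{at} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}\textbf{\LARGE Supplemental Material}\end{center}

\section{Steady state of the active membrane}

Except in the section on runaway, we set $\Lambda=1$, and $\lesssim$ hides constants independent of $L$. We write $(f,f')=\overline{ff'}$ for the spatial inner product, $\|f\|$ for its norm, and $\rho=v/v_c<1$.

\subsection{Bounds on the linear propagator}

Since $v_c>0$ and $\kappa>0$, the rate $a$ is comparable to $q+\kappa q^3+\mu q^4$. Hence
\begin{equation}
q^{|\alpha|}\,|\partial^\alpha a(\qv)|\lesssim a(\qv)\quad\text{for each multi-index }\alpha. \label{symbol}
\end{equation}
Let $\mathcal E_t$ be the kernel with Fourier transform $e^{-ta}$, and let $\mathcal E_t^Q$ be its smooth dyadic piece at $q\sim Q$. Rescaling $\qv$ by $Q$ and integrating by parts with \eqref{symbol} gives
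\begin{equation}
\|\nabla\mathcal E_t^Q\|_{L^1(\mathbb R^2)}\lesssim Qe^{-ct(Q+Q^3)}. \label{dyadic}
\end{equation}
Only pieces with $Q\gtrsim1/L$ contribute on $\T$, and periodization does not increase the $L^1$ norm. For $L\ge2$ we obtain
\begin{equation}
\int_0^\infty\|\nabla\mathcal E_t\|_{L^1(\T)}\,dt\le C_1\ln L. \label{L1}
\end{equation}

\subsection{Relaxation}

For Lipschitz $F$, Picard iteration gives a unique global solution of \eqref{model} for initial data in $H^1$. The difference $f$ of two solutions obeys $\partial_tf=-\A f+f_1$, where $\|f_1\|\le v\|\nabla f\|\le\rho\|\A f\|$. For $t>0$, it follows that
\begin{equation}
\tfrac12\frac{d}{dt}(f,\A f)=-\|\A f\|^2+(\A f,f_1)\le-(1-\rho)\|\A f\|^2\le-(v_c-v)q_{\min}(f,\A f).
\end{equation}
This proves the convergence in Theorem~1(a), and shows that there is at most one steady state.

\subsection{Stationary solution}

A stationary field $X(\xv,t)$ is a function of the noise that is covariant under space-time shifts. Put $\|X\|_s=\langle|X(0)|^s\rangle^{1/s}$. Let $\Sp_X$ be the spectral measure of $X$ in $k=(\qv,\omega)$. It has total mass $\|X\|_2^2$, including an atom at $k=0$ if $\langle X\rangle\ne0$. A Fourier multiplier $M$ satisfies $\|MX\|_2^2=\int|M(k)|^2d\Sp_X$. Write $|k|=q+|\omega|$ and $B_\epsilon=\{|k|\le\epsilon\}$.

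Define the causal multipliers
\begin{equation}
G(k)=\frac1{a(\qv)-i\omega},\qquad\K(k)=i\qv\,G(k),
\end{equation}
both set to zero at $\qv=0$. The definition of $v_c$ and \eqref{symbol} give
\begin{equation}
|\K(k)|\le1/v_c,\qquad|G(k)|\lesssim1/|k|,\qquad|\nabla_k\K(k)|\lesssim1/|k|. \label{Kbounds}
\end{equation}
For a stationary vector field $P\in L^2$, the map $N\mapsto F(P+\K N)$ is therefore a contraction in $\|\cdot\|_2$, with constant $\rho$. Call its fixed point $N[P]$. For any stationary $N'$ and $P'$,
\begin{equation}
\|N[P]-N'\|_2\le\frac{\|F(P+\K N')-N'\|_2}{1-\rho},\qquad\|N[P]-N[P']\|_2\le\frac{v\|P-P'\|_2}{1-\rho}. \label{contr}
\end{equation}

Now set $h-\bar h=\phi+w$, with $w=GN[\nabla\phi]$. Then $\nabla h=\nabla\phi+\K N[\nabla\phi]$, so $N[\nabla\phi]=F(\nabla h)$. This is a stationary solution for the shape that depends only on past noise, which completes the proof of Theorem~1(a). Since $\K$ annihilates the constant $F(0)$, we also have $\|\nabla h\|_2\le\|\nabla\phi\|_2+\rho\|\nabla h\|_2$, which is \eqref{slope}.

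\begin{lemma}
There are $s\in(2,4]$ and $\rho_1<1$, independent of $L$, such that $v\|\K X\|_s\le\rho_1\|X\|_s$.
\end{lemma}

\emph{Proof.} We use two standard results. First, suppose that $|k^\alpha\partial^\alpha M|\le C$ off the coordinate planes for all $\alpha\in\{0,1\}^3$. Then $M$ is a multiplier on $L^4(\mathbb R^3)$ with norm $\lesssim C$ (the Marcinkiewicz theorem~\cite{graf}). Second, convolution with an integrable kernel has norm on stationary fields in $L^4$ at most its norm on $L^4(\mathbb R^3)$ (transference~\cite{cw}).

Take $M=i\qv/(\epsilon+a-i\omega)$. The first hypothesis holds uniformly in $\epsilon>0$ by \eqref{symbol}, and the kernel is integrable by \eqref{dyadic}. As $\epsilon\to0$, $M\to\K$ boundedly and pointwise. Fatou's lemma then gives $\|\K X\|_4\lesssim\|X\|_4$. By Riesz-Thorin interpolation with the $L^2$ bound $1/v_c$, the lemma holds for $s$ close enough to $2$. $\square$

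\section{Corrections to the height by the nonlinear term}

Set $\gamma=s/2-1\in(0,1]$. For $j\ge1$ and $r=2^j$, let $p_j$ be the part of $\nabla\phi$ with $1/r<q\le2/r$. These Gaussian fields are independent, and $p_j=0$ unless $r\lesssim L$. We consider only such $r$. Define
\begin{equation}
P_0=0,\qquad P_j=p_1+\dots+p_j,\qquad\Delta_j=N[P_j]-N[P_{j-1}],\qquad\text{so that}\quad w=\sum_jG\Delta_j.
\end{equation}
A mode of $\phi$ has variance $D/(aL^2)\lesssim(qL)^{-2}$. Its frequency spectrum is a Lorentzian of width $a\lesssim q$. Hence
\begin{equation}
\|p_j\|_s\lesssim r^{-1},\qquad\Sp_{p_j}(B_\epsilon^c)\lesssim r^{-2}(r\epsilon)^{-1},\qquad\|\Delta_j\|_2\lesssim r^{-1}, \label{pj}
\end{equation}
where the last bound follows from \eqref{contr}.

\subsection{Spectrum of the growth velocity}

\begin{lemma}
Let $\theta$ be any constant vector and $N=N[P_j+\theta]$. Then
\begin{equation}
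\Sp_{N-\langle N\rangle}\lesssim r\,L^{-2}\sum_\qv\delta_\qv\otimes d\omega .
\end{equation}
In particular, $\Sp_{N-\langle N\rangle}(B_\epsilon)\lesssim r\epsilon^3$ for $\epsilon\ge1/r$.
\end{lemma}

\emph{Proof.} Write $g=\sqrt{2D}\,\xi$, where $\xi$ is white noise on $\T\times\mathbb R$. Shift $\xi$ by a deterministic $y\in L^2(\T\times\mathbb R)$. Since $D\lesssim r$ on the modes of $P_j$, this changes $P_j$ by $\lesssim\sqrt r\,\|y\|_{L^2}$ in $L^2(\T\times\mathbb R)$.

The Picard iterates $N^{(n+1)}=F(P_j+\theta+\K N^{(n)})$, with $N^{(0)}=0$, are defined pathwise, since the kernel of $\K$ is integrable on $\T\times\mathbb R$. The bound $|\K|\le1/v_c$ also applies in $L^2(\T\times\mathbb R)$. So each iterate changes by at most $v/(1-\rho)$ times the change of $P_j$.

The Gaussian Poincar\'e inequality~\cite{bog} states that a functional changing by at most $\ell\|y\|_{L^2}$ under every such shift has variance at most $\ell^2$. Apply it to $\int fN^{(n)}$ for a test function $f$, and let $n\to\infty$. This gives $\mathrm{Var}\int fN\lesssim r\|f\|_{L^2}^2$, which is the first claim by Plancherel's theorem. The second follows because $\lesssim L^2\epsilon^2$ wavevectors have $q\le\epsilon$ when $\epsilon\gtrsim1/L$. $\square$

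\subsection{Response to a slowly varying tilt}

Fix $j$. Let $P=P_{j-1}$, $N=N[P]$, $U=P+\K N$ and $b=\nabla F(U)$. The linear response to a uniform tilt is the field $Y=(Y_1,Y_2)$ that solves
\begin{equation}
Y_i=b_i+b\cdot\K Y_i .
\end{equation}
Since $|b|\le v$, Lemma~1 gives a unique solution with $\|Y\|_s+\|\K Y\|_s\lesssim1$. Below, the component index $i$ is summed when repeated.

\begin{lemma}
Let $p$ be $p_j$ or a constant vector, and let $R=\K(p^iY_i)-p^i\K Y_i$. Then
\begin{equation}
\|N[P+p]-N-p\cdot Y\|_2\lesssim\|p\|_s^{1+\gamma}+\|R\|_2 .
\end{equation}
\end{lemma}

\emph{Proof.} Put $N'=N+p\cdot Y$ and $E=p+p^i\K Y_i$. Then $P+p+\K N'=U+E+R$ and $b\cdot E=p\cdot Y$. Because $\nabla F$ is bounded and Lipschitz,
\begin{equation}
|F(P+p+\K N')-N'|=|F(U+E+R)-F(U)-b\cdot E|\lesssim|E|^{1+\gamma}+|R|.
\end{equation}
The fields $p$ and $Y$ are independent, so $\|E\|_s\lesssim\|p\|_s$. Since $s=2(1+\gamma)$, the claim follows from \eqref{contr}. $\square$

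\begin{lemma}
For $\epsilon=r^{-1/2}$, we have $\Sp_Y(B_{2\epsilon})\lesssim r^{-\gamma/4}$ and $\Sp_{\Delta_j}(B_\epsilon)\lesssim r^{-2-\gamma/4}$.
\end{lemma}

\emph{Proof.} Let $\theta$ have length $\tau$ and point along axis $i$. For constant $p$ we have $R=0$, so Lemma~3 gives
\begin{equation}
\Big\|Y_i-\frac{N[P+\theta]-N[P-\theta]}{2\tau}\Big\|_2\lesssim\tau^\gamma .
\end{equation}
The field $\tilde P(\xv,t)=-P(-\xv,t)$ has the same law as $P$. Since $a$ and $F$ are even, $N[P+\theta](-\xv,t)=N[\tilde P-\theta](\xv,t)$. The two terms in the numerator therefore have equal means. By Lemma~2,
\begin{equation}
\Sp_Y(B_{2\epsilon})^{1/2}\lesssim\tau^\gamma+\tau^{-1}(r\epsilon^3)^{1/2}=\tau^\gamma+\tau^{-1}r^{-1/4}.
\end{equation}
The choice $\tau=r^{-1/8}$ proves the first claim.

Now take $p=p_j$. By independence, for each component,
\begin{equation}
\Sp_{p^iY_i}=\Sp_{p^i}*\Sp_{Y_i},\qquad\|\K(p^iY_i)-p^i\K Y_i\|_2^2=\iint|\K(k+k')-\K(k')|^2\,\Sp_{p^i}(dk)\,\Sp_{Y_i}(dk').
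\end{equation}
Call $(k,k')$ bad if $|k|>r^{-3/4}$ or $|k'|\le2\epsilon$. By \eqref{pj} and the first claim, the bad pairs have mass $\lesssim r^{-2}(r^{-1/4}+r^{-\gamma/4})$. For every other pair, the segment from $k'$ to $k+k'$ avoids $B_\epsilon$. Then \eqref{Kbounds} gives $|\K(k+k')-\K(k')|\lesssim|k|/\epsilon\le r^{-1/4}$.

It follows that $\Sp_{p\cdot Y}(B_\epsilon)$ and $\|R\|_2^2$ are both $\lesssim r^{-2-\gamma/4}$. Also $\|p\|_s^{2+2\gamma}\lesssim r^{-2-2\gamma}$. Lemma~3 now gives the second claim. $\square$

\subsection{Sum over octaves}

Lemma~2, applied to both terms of $\Delta_j$, gives for every $Q$
\begin{equation}
\int_{0<q\le Q}|G|^2d\Sp_{\Delta_j}\lesssim rL^{-2}\sum_{0<q\le Q}\frac1{a(\qv)}\lesssim rQ. \label{low}
\end{equation}
Set $\alpha=\gamma/12$ and $\epsilon=r^{-1/2}$. We split $\|G\Delta_j\|_2^2$ into three regions.
\begin{itemize}
\item The region $q\le r^{-1-\alpha}$ contributes $\lesssim r^{-\alpha}$, by \eqref{low}.
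\item The rest of $B_\epsilon$ contributes $\lesssim r^{2+2\alpha}r^{-2-\gamma/4}=r^{-\alpha}$, by Lemma~4.
\item The complement of $B_\epsilon$ contributes $\lesssim\epsilon^{-2}r^{-2}=r^{-1}$, by \eqref{pj}.
\end{itemize}
Thus $\|G\Delta_j\|_2^2\lesssim r^{-\alpha}$. Combining this with \eqref{low} and the triangle inequality,
\begin{equation}
\Big(\sum_{0<q\le Q}\langle|w_\qv|^2\rangle\Big)^{1/2}\lesssim\sum_{r=2,4,8,\dots}\min(r^{-\alpha},rQ)^{1/2}\lesssim\min(1,Q^{\delta/2}),\qquad\delta=\frac\alpha{1+\alpha}.
\end{equation}
This proves Theorem~1(b).

\subsection{Correlation functions}

On a dyadic shell $Q/2<q\le Q\le1$, we have $\sum\langle|\phi_\qv|^2\rangle\lesssim1$ and $\sum\langle|w_\qv|^2\rangle\lesssim Q^\delta$. By the Cauchy-Schwarz inequality, the shell contributes $\lesssim Q^{\delta/2}$ to the left side of \eqref{corr}, at any $t$. Summing over shells proves \eqref{corr}.

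The modes with $q>1$ have bounded total variance, by \eqref{main}. So the left sides of \eqref{width} and \eqref{diff} differ from their values for $\phi$ by $O(1)$. Those values follow from
\begin{equation}
\frac{D(q)}{a(\qv)}=\frac{D_0}{\sigma_1q_x^2+\sigma_2q_y^2}+O(1/q),\qquad\int_0^{2\pi}\frac{d\vartheta}{\sigma_1\cos^2\vartheta+\sigma_2\sin^2\vartheta}=\frac{2\pi}{\sqrt{\sigma_1\sigma_2}}.
\end{equation}
Finally, smoothing $w$ with a Schwartz function $f$ at scale $r$ gives the variance $\sum_\qv|\hat f(r\qv)|^2\langle|w_\qv|^2\rangle\lesssim r^{-\delta}$.

\section{Runaway of the hexagonal modes}

Here we choose units with $q_*=\kappa=1$. We may take $v_0>0$, since $h\to-h$ reverses its sign. Constants may depend on the patch, but not on $v_0$ or $v_c$.

\subsection{Dynamics of the resonant modes}

Let the six wavevectors be $\pm{\bf k}_j$, with ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$, and put $\theta_j={\bf k}_j\cdot\xv$. Let $V$ be the span of the $\cos\theta_j$ and $\sin\theta_j$, and let $\Pi$ be the orthogonal projection on $V$. For $u\in V$ define $\V(u)=\Pi|\nabla u|$. This map is $1$-Lipschitz, positively homogeneous of degree one, and commutes with translations. Set
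\begin{equation}
u_0=\sum_j\cos\theta_j,\qquad u_1=\sum_j\sin\theta_j,\qquad m=|\nabla u_0|,\qquad{\bf n}=\nabla u_0/m .
\end{equation}
Since $m$ vanishes only on a null set, $\V$ is differentiable at $u_0$, with derivative $Jf=\Pi({\bf n}\cdot\nabla f)$.

\begin{lemma}
We have $\V(u_0)=c_0u_0$ with $c_0\ge6/35$. If $z\in V$ is orthogonal to $u_0$, $\partial_xu_0$ and $\partial_yu_0$, then $(z,Jz)\le(c_0-\frac1{35})\|z\|^2$.
\end{lemma}

\emph{Proof.} The map $J$ commutes with permutations of the $\theta_j$ and with $\xv\to-\xv$. Under these symmetries, $V$ splits into four orthogonal, inequivalent, absolutely irreducible subspaces, and $J$ is a scalar on each:
\begin{itemize}
\item the span of $u_0$, with eigenvalue $c_0=\frac23\overline{u_0m}$, since $Ju_0=\V(u_0)$;
\item the span of $\partial_xu_0$ and $\partial_yu_0$, also with eigenvalue $c_0$, by translation invariance;
\item the span of $u_1$, with eigenvalue $c_1=-\frac23M$, where $M=-\overline{u_1\,{\bf n}\cdot\nabla u_1}$;
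\item the combinations of the $\cos\theta_j$ whose coefficients sum to zero, with eigenvalue $c_2$.
\end{itemize}
The trace of $J$ vanishes, because $\nabla(\cos^2\theta_j+\sin^2\theta_j)=0$. Therefore $3c_0+c_1+2c_2=0$.

The function $Z=u_0+iu_1$ is the variable of Koornwinder's deltoid polynomials~\cite{koo}. From ${\bf k}_i\cdot{\bf k}_j=-\frac12$ for $i\ne j$, we get $\nabla Z\cdot\nabla Z=3Z^*-Z^2$ and $\nabla Z\cdot\nabla Z^*=(9-|Z|^2)/2$. Hence
\begin{equation}
4m^2=9+6u_0-3u_0^2+u_1^2,\qquad2\nabla u_0\cdot\nabla u_1=-u_1(3+2u_0).
\end{equation}
Since $3+2u_0=|1+e^{i\theta_1}+e^{-i\theta_2}|^2\ge0$, the second identity gives $M\ge0$. Using $u_0=-\nabla^2u_0$ and the first identity,
\begin{equation}
\overline{u_0m}=\tfrac12\overline{{\bf n}\cdot\nabla m^2}=\tfrac34\overline{(1-u_0)m}-\tfrac14M,\qquad\text{so}\qquad7\,\overline{u_0m}=3\overline m-M. \label{ident}
\end{equation}

To bound $\overline m$ and $M$, let $\varphi_j=\theta_j-\theta_{j+1}$, with cyclic indices, and let $I=\nabla u_0\times\nabla u_1=\pm\frac{\sqrt3}2\sum_j\sin\varphi_j$. Then
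\begin{equation}
m^2=\tfrac32+\tfrac12\sum_j(\cos\theta_j-\cos\varphi_j-\cos2\theta_j),\qquad I^2=\tfrac98-\tfrac34\sum_j\cos\varphi_j+\cdots,
\end{equation}
where the omitted modes have wavenumbers $3$ and $2\sqrt3$. These expansions give
\begin{equation}
\overline{m^2}=\tfrac32,\qquad\overline{m^4}=\tfrac{27}8,\qquad\overline{I^2}=\tfrac98,\qquad\overline{I^2m^2}=\tfrac94 .
\end{equation}
H\"older's inequality yields $\overline m\ge(\overline{m^2})^{3/2}/(\overline{m^4})^{1/2}=1$. The Cauchy-Schwarz inequality yields $\overline{I^2/m^2}\ge(\overline{I^2})^2/\overline{I^2m^2}=\frac9{16}$. Since $({\bf n}\cdot\nabla u_1)^2=|\nabla u_1|^2-I^2/m^2$,
\begin{equation}
M^2\le\overline{u_1^2}\;\overline{({\bf n}\cdot\nabla u_1)^2}\le\tfrac32\big(\tfrac32-\tfrac9{16}\big)=\tfrac{45}{32}<\big(\tfrac65\big)^2 .
\end{equation}
Equation~\eqref{ident} now gives $c_0\ge\frac23\cdot\frac17(3-\frac65)=\frac6{35}$. Also $-\frac45\le c_1\le0$. Therefore $c_0-c_1\ge\frac6{35}$ and $c_0-c_2=\frac52c_0+\frac12c_1\ge\frac37-\frac25=\frac1{35}$. $\square$

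\subsection{An invariant cone}

Let $\psi$ solve the linear equation with the same noise and $\psi(0)=0$, and put $\beta(t)=1+\|\nabla\psi\|$. Write $h-\bar h-\psi=u+y$, with $u\in V$ and $y\perp V$. The inequality $|\sqrt{1+|p+p'|^2}-|p||\le1+|p'|$ gives
\begin{equation}
\dot u=-v_cu+v_0[\V(u)+f],\qquad\|f\|\le\|\nabla y\|+\beta. \label{ueq}
\end{equation}
On the nonzero wavevectors with $q\ne1$, we have $a\ge q(q-1)^2\ge c_3q^2$ for some $c_3>0$. Test the equation for $y$ against $-\nabla^2y$. With $c_4=c_3q_{\min}$, we find
\begin{equation}
\tfrac12\frac d{dt}\|\nabla y\|^2\le-\|\nabla^2y\|\,\big[c_4\|\nabla y\|-v_0(\|u\|+\|\nabla y\|+\beta)\big]. \label{yeq}
\end{equation}

Let $d$ be the distance from $u$ to the manifold of positive multiples of translates of $u_0$. When $d/\|u\|$ is small, a translation brings $u$ to the form $Au_0+z$, where $z$ is as in Lemma~5 and $\|z\|=d$. Moreover $d\dot d=(z,\dot u)$. For small $\eta_1,\eta_2>0$, define the open cone
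\begin{equation}
\mathcal C=\{d<\eta_1\|u\|,\ \|\nabla y\|<\eta_2\|u\|\}.
\end{equation}
Suppose that the state lies in the closure of $\mathcal C$ and that $\beta\le\eta_2\|u\|$. Then \eqref{ueq} and Lemma~5 give
\begin{align}
\frac d{dt}\ln\|u\|&=-v_c+v_0\,[c_0+O(\eta_1+\eta_2)],\label{rate}\\
\frac d{dt}\ln d&\le-v_c+v_0\,[c_0-\tfrac1{35}+o(1)+2\eta_2/\eta_1]\qquad\text{when }d=\eta_1\|u\|,
\end{align}
where $o(1)\to0$ as $\eta_1\to0$.

We have $c_0-v_c/v_0\ge\frac6{35}-\frac16=\frac1{210}$. Choose $\eta_1$ small, then $\eta_2\ll\eta_1$, and then $\epsilon_0<c_4\eta_2/6$. With these choices, the rate \eqref{rate} exceeds $v_0/300$, and $d/\|u\|$ strictly decreases at the first face of $\mathcal C$. By \eqref{yeq}, $\|\nabla y\|/\|u\|$ strictly decreases at the second face.

Consequently, a solution that starts in $\mathcal C$ stays there and satisfies $\|u(t)\|\ge\|u(0)\|e^{v_0t/300}$, provided that
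\begin{equation}
\beta(t)<\eta_2\|u(0)\|\,e^{v_0t/600}\qquad\text{for all }t\ge0. \label{good}
\end{equation}
Since $\W\ge\|u\|-\|\psi\|$, this implies \eqref{growth}. Without noise $\beta=1$, and the last statement of Theorem~2 follows.

\subsection{Effect of the noise}

The process $\psi$ is a stable Ornstein-Uhlenbeck process with finitely many modes. So $\sup_t\beta(t)e^{-v_0t/600}$ is almost surely finite. There is therefore an $A_0$ such that \eqref{good} has probability at least $\frac12$ whenever $\|u(0)\|>A_0$.

It remains to reach the open set $\mathcal C\cap\{\|u\|>A_0\}$ from an arbitrary initial shape. Replace the noise on $0\le t\le1$ by the continuous force in $V$ that imposes $u(t)=(1-t)u(0)+tAu_0$. Inequality \eqref{yeq} still holds, with $\beta=1$. For large $A$, it keeps $\|\nabla y\|$ below $\eta_2\|Au_0\|/2$. The state at $t=1$ then lies in the target set.

The solution depends continuously on the integrated force. The noise has full support on the modes with $q\le\Lambda$, and these include $V$. So the target is reached with positive probability, and the Markov property gives \eqref{growth} with positive probability.

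In a steady state, the law of $\W(t)$ would not depend on $t$. This is incompatible with $\W(t)\to\infty$ on an event of positive probability. Theorem~2 is proved.

\section{Lifetime of the flat state}

Both laws have the form $F(p)=f(|p|)$, with $|f'(x)|\le|\lambda|x$. Let $x_*=v_c/4|\lambda|$. Choose a smooth nondecreasing function $\iota$, with bounded derivative, such that $\iota(x)=x$ for $x\le x_*$ and $\iota(x)\le\min(x,2x_*)$. Define $\tilde F(p)=\tilde f(|p|)$ by $\tilde f(0)=f(0)$ and $\tilde f'=f'\circ\iota$.

Then $\tilde F$ satisfies the hypotheses of Theorem~1 with $v\le v_c/2$. It equals $F$ for $|p|\le x_*$, and $|\tilde F(p)-\tilde F(0)|\le|\lambda||p|^2/2$.

Let $\tilde h$ and $\psi$ be the solutions for $\tilde F$ and for the linear equation, both started from zero. Let $H(t)$ and $H_0(t)$ be the maxima of $|\nabla\tilde h|$ and $|\nabla\psi|$ on $\T\times[0,t]$. Duhamel's formula and \eqref{L1} give
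\begin{equation}
H\le H_0+\tfrac12C_1|\lambda|(\ln L)H^2 .
\end{equation}
Put $x_1=\min[x_*,(2C_1|\lambda|\ln L)^{-1}]$. If $H_0(t)<x_1/2$, the continuous function $H$ cannot reach $x_1$ by time $t$. Then $\tilde h$ solves the original equation, whose solutions with bounded slope are unique.

The field $\nabla\psi$ is centered and Gaussian. Uniformly in $L$ and $t$, its variance is $\lesssim D_0+D_1$, and its mean-square increments on a unit space-time cube are $\lesssim(D_0+D_1)(|\Delta\xv|+|\Delta t|)$. By Dudley's bound and the Borell-TIS inequality~\cite{at}, its maximum on such a cube exceeds $x$ with probability at most $Ce^{-cx^2/(D_0+D_1)}$. Take $x=x_1/2$ and sum over the $\lesssim(1+t)L^2$ cubes. This gives \eqref{life} and proves Theorem~3.

\end{document}
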